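\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\NT}{\mathcal{N}_n}
\DeclareMathOperator{\tr}{tr}

\title[Spaces with few eigenvalues are almost triangular]{Spaces of matrices with few eigenvalues are almost triangular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Gerstenhaber and of Omladi\v{c} and \v{S}ivic describe the linear spaces of $n\times n$ complex matrices with at most $k$ distinct eigenvalues whose dimension is as large as possible. We prove a structure theorem with no assumption on the dimension: every such space has a subspace of codimension at most $kn+50n^{9/5}$ which is simultaneously similar to a space of strictly upper triangular matrices. The order of this bound is optimal for $k\ge n^{4/5}$. In particular, every linear space of nilpotent matrices is triangularizable up to $O(n^{9/5})$ dimensions. We also show that, for fixed $\varepsilon>0$ and large $n$, the vanishing of $\tr A^l$ for $l\le 162/\varepsilon$ already forces triangularizability up to $\varepsilon n^2$ dimensions.
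\end{abstract}

\maketitle

\section{Introduction}

We prove that a linear space of complex matrices with few eigenvalues, whatever its dimension, becomes triangularizable after passing to a subspace of small codimension (Theorem \ref{thm:main}). The subject goes back to Gerstenhaber \cite{Ger}, and we begin by recalling what is known.

Let $\NT\subseteq M_n(\C)$ be the space of strictly upper triangular matrices. We call a linear subspace of $M_n(\C)$ \emph{nilpotent} if all its members are nilpotent, and \emph{strictly triangularizable} if it lies in $g\NT g^{-1}$ for some invertible $g$. Gerstenhaber showed that a nilpotent space has dimension at most $\binom n2$, and that the conjugates of $\NT$ are the only ones of this dimension. His theorem was extended to all fields by Sere\v{z}kin \cite{Ser}, to semisimple Lie algebras in \cite{MR,DKK}, and to spaces with a prescribed pattern of zeros in \cite{LQWWZ}. Spaces whose members have at most $k$ distinct eigenvalues were studied by Omladi\v{c} and \v{S}emrl \cite{OS}, Loewy and Radwan \cite{LR}, and de Seguins Pazzis \cite{dSP1,dSP2}. Omladi\v{c} and \v{S}ivic \cite{OSi} proved the Loewy--Radwan conjecture that for $k<n$ such a space has dimension at most $\binom n2+\binom k2+1$, and they determined the spaces attaining the bound for $k\ge3$.

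These results concern the largest possible dimension. Below it the picture is much less clear, already for nilpotent spaces. Such a space may be irreducible, as in the examples of Mathes, Omladi\v{c} and Radjavi \cite{MOR}; see also \cite{CRT}. A classification is available for $n=4$ \cite{Fas}, but not in general. The results above say nothing about the structure of a nilpotent space of dimension $n^2/100$, for instance, and it is natural to ask whether it can be essentially different from a subspace of $\NT$. We show that it cannot.

For a linear subspace $V\subseteq M_n(\C)$ let
\[
\delta(V)=\min_{g\in \mathrm{GL}_n(\C)}\dim V/(V\cap g\NT g^{-1})
\]
be the least codimension of a strictly triangularizable subspace of $V$. Let $r(V)$ be the dimension of the Zariski closure of the set of characteristic polynomials of members of $V$. Monic polynomials of degree $n$ with at most $k$ distinct roots form a variety of dimension at most $k$, so $r(V)\le k$ if each member of $V$ has at most $k$ distinct eigenvalues.

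\begin{thm}\label{thm:main}
Every linear subspace $V$ of $M_n(\C)$ satisfies
\[
\delta(V)\le r(V)\,n+50\,n^{9/5}.
\]
In particular, if each member of $V$ has at most $k$ distinct eigenvalues, then $V$ has a strictly triangularizable subspace of codimension at most $kn+50n^{9/5}$. If $V$ is nilpotent, it has one of codimension at most $50n^{9/5}$.
\end{thm}

To our knowledge no bound of the form $\delta(V)=o(n^2)$ was known even for nilpotent spaces. The first term cannot be improved: Example \ref{ex:arrow} has $r(V)=r$ and $\delta(V)=r(n-r)$. Hence the largest value of $\delta(V)$ subject to $r(V)\le r$ is $(1+o(1))rn$ whenever $r/n^{4/5}\to\infty$ and $r/n\to0$. By the same example, the largest value of $\delta(V)$ for spaces with at most $k$ eigenvalues has order $kn$ for $n^{4/5}\le k\le n$. We do not know the true order of the second term; Example \ref{ex:nil} shows that it is at least linear in $n$. The theorem is of an asymptotic nature, and we have not optimized the constants.

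Nilpotency means that $\tr A^l=0$ for all $l\ge1$. The heart of the paper is the following stronger statement, in which only the first few of these equations are used.

\begin{thm}\label{thm:trace}
Let $V$ be a linear subspace of $M_n(\C)$ with $\delta(V)>50n^{9/5}$. Then $\tr A^l\ne0$ for some $A\in V$ and some positive integer $l\le 162\,n^2/\delta(V)$.
\end{thm}

If $V$ is spanned by the matrix units corresponding to the arcs of a directed graph, then $\delta(V)$ is the least number of arcs whose removal leaves an acyclic graph \cite[Theorem 1.9]{LQWWZ}. So Theorem \ref{thm:trace} is a linear analogue of the fact that a directed graph which is far from acyclic has a short cycle (cf.\ \cite{FKS}). The new difficulty is that in a general space the contributions of different cycles can cancel.

When the minimal polynomials have small degree, the second term of Theorem \ref{thm:main} can be removed. The following bound is optimal up to a constant factor for all $3\le p\le n$.

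\begin{thm}\label{thm:minpol}
Let $V$ be a linear subspace of $M_n(\C)$ whose members have minimal polynomials of degree at most $p$. Then $V$ has a subspace of codimension at most $pn$ in which every product of $p+1$ members is zero. In particular, $\delta(V)\le pn$.
\end{thm}

Let us outline the proof of Theorem \ref{thm:trace}. As in \cite{DKK,OSi}, we use a fixed point theorem to replace $V$ by a better behaved limit of its conjugates. The Borel fixed point theorem used there is not suitable for us, since it turns every nilpotent space into a subspace of $\NT$ and so loses all information on $\delta(V)$. We apply Brouwer's theorem instead, in the spirit of operator scaling \cite{Gur}. It yields matrices $A_1,\ldots,A_d$ with a small Gram matrix, such that the norm and the spectral radius of $\sum_i A_i\otimes\overline{A_i}$ are both equal to $1$.

We then polarize the identity $\tr A^l=0$. For $l=2$ this gives the orthogonality relation $\tr(AB)=0$ of \cite{MOR}. In general it gives a relation among $(l-1)!$ terms, one for each cyclic order of $l$ factors. Two of the terms are power sums of eigenvalues, and a Tur\'an type argument shows that their sum is not small for a suitable $l$. The remaining terms are shown to be too small to cancel them. All these terms are those of the Wick expansion of the variance of $\tr X^l$, where $X=\sum_i\xi_iA_i$ has independent complex Gaussian coefficients. The idea that a small covariance suppresses crossing terms is the intrinsic freeness principle of Bandeira, Boedihardjo and van Handel \cite{BBH}, and the role of cyclic pairings in such variances is familiar from \cite{MS1}. We need an estimate which improves with every crossing and has no factor $n$ in front. We prove it directly, using no probability.

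Section \ref{sec2} reduces Theorem \ref{thm:main} to Theorem \ref{thm:trace}, and contains the proof of Theorem \ref{thm:minpol} and the examples. Section \ref{sec3} collects auxiliary results. In Section \ref{sec4} we find a nonzero trace in spaces that have a suitably normalized spanning set. The normalization is constructed in Section \ref{sec5}, where we finish the proofs and derive some consequences.

\section{Elementary bounds on the codimension}\label{sec2}

We first show that each parameter on which the spectrum depends can be removed at the cost of $n$ dimensions.

\begin{lemma}\label{le:reduction}
Every linear subspace $V$ of $M_n(\C)$ has a nilpotent subspace of codimension at most $r(V)\,n$.
\end{lemma}

\begin{proof}
For a non-empty affine subspace $\mathcal L\subseteq V$ let $Y(\mathcal L)$ be the Zariski closure of the set of characteristic polynomials of its members. It is an irreducible variety. Suppose that $\dim Y(\mathcal L)>0$. Then some $A\in\mathcal L$ has an eigenvalue $\lambda$ which is not an eigenvalue of every member of $\mathcal L$, since otherwise only finitely many characteristic polynomials would occur. Let $x$ be a corresponding eigenvector of $A$ and put
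\[
\mathcal L'=\{B\in\mathcal L;\ Bx=\lambda x\}.
\]
This is a non-empty affine subspace of codimension at most $n$ in $\mathcal L$. All polynomials in $Y(\mathcal L')$ vanish at $\lambda$, so $Y(\mathcal L')\ne Y(\mathcal L)$ and hence $\dim Y(\mathcal L')<\dim Y(\mathcal L)$.

Starting from $V$, after at most $r(V)$ steps we reach an affine subspace $A+W$ on which the characteristic polynomial is constant, where $W$ is a linear subspace of codimension at most $r(V)n$. For $B\in W$ and $t\ne0$, the eigenvalues of $tA+B$ are those of $tA$. Letting $t\to0$ we see that $B$ is nilpotent.
\end{proof}

The next proof uses the classical argument of Flanders \cite{Fla} on the kernel of a map of maximal rank. Its application to the evaluation map $B\mapsto Bx$ of a space of matrices can be found in \cite{dSP3}. Here we evaluate at a whole sequence $x,Ax,A^2x,\ldots$

\begin{proof}[Proof of Theorem \ref{thm:minpol}]
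We may assume that $p$ is the largest degree of a minimal polynomial in $V$. For $(A,x)\in V\times\C^n$ put $x_j=A^jx$ and define
\[
e_{A,x}\colon V\to(\C^n)^p,\qquad B\mapsto(Bx_0,\ldots,Bx_{p-1}).
\]
Choose $(A,x)$ so that $x_0,\ldots,x_{p-1}$ are linearly independent and $e=e_{A,x}$ has the largest possible rank, say $s$. This can be done since both conditions define non-empty Zariski open sets. The space $W=\ker e$ has codimension at most $pn$.

Call a sequence of vectors $(y_0,\ldots,y_p)$ \emph{tangent} if there is $C\in V$ with $y_{j+1}=Ay_j+Cx_j$ for $0\le j<p$. In this case
\begin{equation}\label{eq:tangent}
(A+tC)^j(x+ty_0)=x_j+ty_j+O(t^2)\qquad(0\le j\le p).
\end{equation}
Let $(y_j)$ be tangent and let $B\in W$. Put $e_t=e_{A+tC,\,x+ty_0}$ and choose $C_1,\ldots,C_s\in V$ whose images under $e$ are linearly independent. Since $e_t$ has rank at most $s$, we have $e_t(C_1)\wedge\cdots\wedge e_t(C_s)\wedge e_t(B)=0$ for all $t$. As $e(B)=0$, the coefficient of $t$ shows that $(By_0,\ldots,By_{p-1})$ lies in the image of $e$. In other words, some $C'\in V$ satisfies $C'x_j=By_j$ for all $j<p$. Therefore the sequence
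\[
z_0=0,\qquad z_{j+1}=Az_j+By_j\quad(0\le j<p)
\]
is tangent as well. If $j<p$ and $y_0=\cdots=y_{j-1}=0$, then $z_0=\cdots=z_j=0$ and $z_{j+1}=By_j$.

Now let $y\in\C^n$ and $B_1,\ldots,B_{p+1}\in W$. Starting from the tangent sequence $(y,Ay,\ldots,A^py)$ and applying this construction with $B_1,\ldots,B_p$ in turn, we find that $(0,\ldots,0,B_p\cdots B_1y)$ is tangent. The $p+1$ vectors in \eqref{eq:tangent} are linearly dependent for all $t$. For the sequence just found, the coefficient of $t$ in their exterior product gives
\[
x_0\wedge\cdots\wedge x_{p-1}\wedge B_p\cdots B_1y=0.
\]
So $B_p\cdots B_1y$ lies in the span of $x_0,\ldots,x_{p-1}$, which is annihilated by $B_{p+1}$. Thus $W$ generates a nilpotent algebra, and it is strictly triangularizable.
\end{proof}

\begin{example}\label{ex:arrow}
For $1\le r\le n/2$ let $V$ consist of all matrices
$\begin{pmatrix}0&B\\C&0\end{pmatrix}$
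with $B\in M_{r\times(n-r)}(\C)$ and $C\in M_{(n-r)\times r}(\C)$. The characteristic polynomial of such a matrix is $t^{n-2r}\det(t^2I-BC)$, so $r(V)=r$. Its rank is at most $2r$, so its minimal polynomial has degree at most $2r+1$ and it has at most $2r+1$ distinct eigenvalues. The bilinear form $\tr(AA')$ is nondegenerate on $V$ and vanishes on every nilpotent subspace. Such a subspace therefore has dimension at most $\frac12\dim V$, and $\delta(V)=r(n-r)$.
\end{example}

\begin{example}\label{ex:nil}
The matrices
\[
\begin{pmatrix}0&a&0\\b&0&a\\0&-b&0\end{pmatrix},\qquad a,b\in\C,
\]
form a well known nilpotent space $U$. It is not strictly triangularizable, since the product of the members with $(a,b)=(1,0)$ and $(0,1)$ is $\mathrm{Diag}(1,-1,0)$. Let $n=3m$ and let $V$ consist of all block upper triangular matrices with $m$ diagonal blocks taken from $U$. Then $V$ is nilpotent of dimension $\binom n2-m$. A strictly triangularizable subspace projects onto a proper subspace of $U$ in each diagonal block, so $\delta(V)\ge n/3$.
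\end{example}

\section{Preliminaries for the trace estimate}\label{sec3}

We give $M_n(\C)$ the inner product $\langle Y,Z\rangle=\tr(YZ^*)$ and denote the corresponding norm by $\|\cdot\|_2$. The operator norm is denoted by $\|\cdot\|$, the spectral radius by $\rho(\cdot)$, and Hermitian matrices are ordered in the usual way. To a tuple $\bA=(A_1,\ldots,A_d)$ of $n\times n$ matrices we attach its Gram matrix $G_\bA=(\tr(A_i^*A_j))_{i,j}$ and two linear operators on $M_n(\C)$,
\[
\Phi_\bA(Z)=\sum_iA_iZA_i^*\qquad\text{and}\qquad\Psi_\bA(Z)=\sum_iA_iZ\overline{A_i}.
\]
In the basis of matrix units they are represented by $\sum_iA_i\otimes\overline{A_i}$ and $\sum_iA_i\otimes A_i^*$, respectively. Part (c) of the following lemma is a case of Haagerup's Cauchy--Schwarz inequality \cite{Haa}. We include the short proof.

\begin{lemma}\label{le:basic}
For every tuple $\bA$ the following hold.
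\begin{enumerate}[(a)]
\item $\tr G_\bA\le n\|\Phi_\bA\|$.
\item Both $\Phi_\bA$ and $\Psi_\bA$ have Hilbert--Schmidt norm $(\tr G_\bA^2)^{1/2}$.
\item $\|\Psi_\bA\|\le\|\Phi_\bA\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) note that $\tr G_\bA=\langle\Phi_\bA(I),I\rangle$. In (b) both squared norms equal $\sum_{i,j}|\tr(A_i^*A_j)|^2$. For (c) we use that
\begin{equation}\label{eq:cs}
\sum_i\|YA_iY'\|_2^2=\langle\Phi_\bA(Y'Y'^*),Y^*Y\rangle\le\|\Phi_\bA\|
\end{equation}
whenever the singular values of each of $Y,Y'$ have fourth powers summing to $1$. Let $\|Z\|_2=\|W\|_2=1$. By the singular value decomposition we can write $Z=Z_1Z_2$ and $W=W_1W_2$ with all four factors of this kind. Then
\[
\langle\Psi_\bA(Z),W\rangle=\sum_i\tr\bigl((W_1^*A_iZ_1)(Z_2\overline{A_i}W_2^*)\bigr).
\]
Since $\|Z_2\overline{A_i}W_2^*\|_2=\|\overline{Z_2}A_iW_2^T\|_2$, the Cauchy--Schwarz inequality and \eqref{eq:cs} bound the absolute value of this sum by $\|\Phi_\bA\|$.
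\end{proof}

The spectral radius of $\Phi_\bA$ does not change when the tuple is conjugated, while the norm does. It is a standard consequence of the following theorem that conjugation can bring the two close together. We need to do this continuously.

\bigskip

\noindent\textsc{Perron--Frobenius theorem \cite[Section 2]{EH}:} \textit{Let $\Theta$ be a linear operator on $M_n(\C)$ which maps every nonzero positive semidefinite matrix to a positive definite one. Then $\rho(\Theta)$ is an eigenvalue of $\Theta$, and the corresponding eigenspace is spanned by one positive definite matrix.}

\bigskip

Define $\Omega(Z)=(\tr Z)I$, and write $g\bB g^{-1}=(gB_1g^{-1},\ldots,gB_dg^{-1})$.

\begin{lemma}\label{le:gauge}
Fix $\varepsilon>0$ and $d$. One can assign to each $d$-tuple $\bB$ a positive definite matrix $g$, depending continuously on $\bB$, so that
\[
\|\Phi_{g\bB g^{-1}}\|\le\rho(\Phi_\bB+\varepsilon\Omega).
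\]
\end{lemma}

\begin{proof}
The operator $\Theta=\Phi_\bB+\varepsilon\Omega$ and its adjoint $\Theta^*=\Phi_\bB^*+\varepsilon\Omega$ satisfy the assumption of the above theorem. Put $\lambda=\rho(\Theta)=\rho(\Theta^*)$ and let $R$ and $L$ be the positive definite matrices of trace $1$ with $\Theta(R)=\lambda R$ and $\Theta^*(L)=\lambda L$. They depend continuously on $\bB$, by their uniqueness, the continuity of the spectral radius, and the compactness of the set of positive semidefinite matrices of trace $1$. Let $g$ be the positive definite square root of
\[
R^{-1/2}(R^{1/2}LR^{1/2})^{1/2}R^{-1/2}.
\]
Then $g^2Rg^2=L$, so we may put $Z=gRg=g^{-1}Lg^{-1}$. For $\bA=g\bB g^{-1}$ we get
\[
\Phi_\bA(Z)=g\,\Phi_\bB(R)\,g\le\lambda Z\qquad\text{and}\qquad\Phi_\bA^*(Z)=g^{-1}\Phi_\bB^*(L)\,g^{-1}\le\lambda Z.
\]
The operator $\Phi_\bA^*\Phi_\bA$ preserves the order, so $(\Phi_\bA^*\Phi_\bA)^j(Z)\le\lambda^{2j}Z$ for all $j$. Every Hermitian matrix lies between two real multiples of $Z$. It follows that $\|\Phi_\bA\|^2=\rho(\Phi_\bA^*\Phi_\bA)\le\lambda^2$.
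\end{proof}

The last lemma of this section is a variant of Tur\'an's power sum inequalities, with the usual proof by the Fej\'er kernel (cf.\ \cite[Chapter 5]{Mon}).

\begin{lemma}\label{le:turan}
Let $h\ge1$ and let $z_1,\ldots,z_N$ be complex numbers with $\max_j|z_j|=1$ and $\sum_j|z_j|\le2h$. Then $|\sum_jz_j^s|\ge\frac12$ for some positive integer $s\le9h$.
\end{lemma}

\begin{proof}
After a rotation we may assume that $z_1=1$. Put $m=\lceil8h\rceil\le9h$ and
\[
F(z)=\sum_{s=1}^m\Bigl(1-\frac s{m+1}\Bigr)z^s.
\]
The harmonic function $1+2\,\mathrm{Re}\,F$ equals the Fej\'er kernel on the unit circle, so it is nonnegative on the closed unit disc. By Harnack's inequality it is at least $(1-|z|)/(1+|z|)\ge1-2|z|$ there. Thus $\mathrm{Re}\,F(z)\ge-|z|$, while $F(1)=m/2$. Therefore
\[
\sum_{s=1}^m\Bigl(1-\frac s{m+1}\Bigr)\mathrm{Re}\sum_jz_j^s\ge\frac m2-2h\ge\frac m4.
\]
The weights on the left are positive and add up to $m/2$, and the claim follows.
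\end{proof}

\section{Traces on some special spaces}\label{sec4}

In this section we fix a real number $h\ge1$ and a tuple $\bA=(A_1,\ldots,A_d)$, and we omit the subscript $\bA$. We work under the following normalization.

\medskip

\textbf{N:} \emph{$\|\Phi\|=\rho(\Phi)=1$ and $\|G\|\le h/n$.}

\medskip

Our goal is the following special case of Theorem \ref{thm:trace}.

\begin{prop}\label{prop:special}
Assume \textbf{N} with $1\le h<n^{1/5}/50$. Then $\tr A^l\ne0$ for some $A$ in the span of $A_1,\ldots,A_d$ and some positive integer $l\le162h$.
\end{prop}

We keep these assumptions for the rest of the section and put $\gamma=h/\sqrt n$, so that $\gamma<1$. By Lemma \ref{le:basic}(a),
\begin{equation}\label{eq:HS}
\tr G^2\le\|G\|\tr G\le h.
\end{equation}

Let $l\ge3$, write $[l]=\{1,\ldots,l\}$, and let $\tau$ be the cycle $(1\,2\,\cdots\,l)$. For an $l$-cycle $\sigma$ on $[l]$ and $\bi=(i_1,\ldots,i_l)\in[d]^l$ define
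\[
t_\sigma(\bi)=\tr\bigl(A_{i_1}A_{i_{\sigma(1)}}\cdots A_{i_{\sigma^{l-1}(1)}}\bigr)
\qquad\text{and}\qquad
N(\sigma)=\sum_{\bi\in[d]^l}t_\tau(\bi)\,\overline{t_\sigma(\bi)}.
\]

\begin{lemma}\label{le:polar}
If $\tr A^l=0$ for all $A$ in the span of $A_1,\ldots,A_d$, then
\[
\tr\Phi^l+\tr\Psi^l=-\sum_{\sigma\ne\tau,\tau^{-1}}N(\sigma),
\]
where the sum runs over $l$-cycles.
\end{lemma}

\begin{proof}
The coefficient of $x_1\cdots x_l$ in $\tr(x_1A_{i_1}+\cdots+x_lA_{i_l})^l$ equals $l\sum_\sigma t_\sigma(\bi)$. So this sum vanishes for every $\bi$, and hence $\sum_\sigma N(\sigma)=0$. Moreover,
\[
\overline{t_\tau(\bi)}=\tr\bigl(\overline{A_{i_1}}\cdots\overline{A_{i_l}}\bigr)\qquad\text{and}\qquad\overline{t_{\tau^{-1}}(\bi)}=\tr(A_{i_1}^*\cdots A_{i_l}^*),
\]
which gives $N(\tau)=\tr\Phi^l$ and $N(\tau^{-1})=\tr\Psi^l$.
\end{proof}

The term $\tr\Psi^l$ cannot be neglected. For instance, if all $A_i$ are skew-symmetric and $l$ is odd, then it cancels $\tr\Phi^l$ exactly. To estimate the other terms we introduce the array
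\[
P(a,a';c,c')=\sum_i(A_i)_{aa'}\overline{(A_i)_{cc'}},\qquad a,a',c,c'\in[n].
\]
We call the first two arguments \emph{red} and the last two \emph{blue}. A \emph{flattening of type $(\alpha,\beta)$} is a matrix obtained from $P$ by taking $\alpha$ red and $\beta$ blue arguments as the column index, and the remaining arguments as the row index.

\begin{lemma}\label{le:flat}
A flattening of type $(0,0)$ or $(2,2)$ has norm at most $\sqrt h$. A flattening of any other type $(\alpha,\beta)$ has norm at most $\gamma^{|\alpha-1|+|\beta-1|}$.
\end{lemma}

\begin{proof}
Transposition changes the type $(\alpha,\beta)$ into $(2-\alpha,2-\beta)$ and preserves the norm. A flattening of type $(0,0)$ is a single column which contains all the entries of $\Phi$, so the first claim follows from Lemma \ref{le:basic}(b) and \eqref{eq:HS}. The flattenings of type $(1,1)$ are the matrices of $\Phi$ and $\Psi$ and their transposes. They have norm at most $1$ by Lemma \ref{le:basic}(c).

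The flattening of type $(0,2)$ is $MM^*$, where the $i$-th column of the $n^2\times d$ matrix $M$ lists the entries of $A_i$. Since $M^*M=G$, its norm is at most $h/n\le\gamma^2$. Finally, consider a flattening of type $(0,1)$, and split its rows according to the value of the blue argument in the row index. We get $n$ blocks, each of which is a submatrix of $MM^*$. So the norm is at most $\sqrt n\cdot h/n=\gamma$. The type $(1,0)$ is treated in the same way.
\end{proof}

Expanding the traces we get
\begin{equation}\label{eq:network}
N(\sigma)=\sum_{a,c\in[n]^l}\ \prod_{u=1}^lP(a_u,a_{\tau(u)};c_u,c_{\sigma(u)}).
\end{equation}
Consider the multigraph on $[l]$ with red edges $\{u,\tau(u)\}$ and blue edges $\{u,\sigma(u)\}$. In \eqref{eq:network} there is a copy of $P$ at each vertex and a summation index on each edge. A \emph{break} of $\sigma$ is a red edge whose endpoints are not joined by a blue edge.

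\begin{lemma}\label{le:count}
Every $l$-cycle other than $\tau$ and $\tau^{-1}$ has at least two breaks. For $b\ge2$ there are at most $(2l)^b/b$ cycles with exactly $b$ breaks.
\end{lemma}

\begin{proof}
If there is at most one break, then the blue cycle contains a red path through all the vertices, so $\sigma=\tau^{\pm1}$. Deleting $b$ breaks splits the red cycle into $b$ paths, some of which may be single vertices. The cycle $\sigma$ is determined by a cyclic order of these paths and a direction on each. This gives at most $\binom lb(b-1)!\,2^b\le(2l)^b/b$ possibilities.
\end{proof}

The next lemma is the main estimate of the paper. It says that each break gains a factor $\gamma$. We will write \eqref{eq:network} as a product of operators, as is done for sums over graphs in \cite{MS2}, and the point is to choose the order of the factors well.

\begin{lemma}\label{le:breaks}
If $\sigma$ has $b$ breaks, then $|N(\sigma)|\le h\gamma^{b-3}$. If $b<l/3$, then $|N(\sigma)|\le h\gamma^b$.
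\end{lemma}

\begin{proof}
Take any linear order of the vertices. Let $\alpha_u$ and $\beta_u$ be the numbers of red and of blue edges that join $u$ to earlier vertices. We claim that $|N(\sigma)|$ is at most the product over $u$ of the norms of certain flattenings of type $(\alpha_u,\beta_u)$. Indeed, let $E_j$ be the set of edges with exactly one endpoint among the first $j$ vertices. Multiply the factors of \eqref{eq:network} at these $j$ vertices, and sum over the indices on the edges between them. The result is a vector $v_j\in(\C^n)^{\otimes E_j}$, with $v_0=1$ and $v_l=N(\sigma)$. If $u$ is the $j$-th vertex, then $v_j$ is obtained from $v_{j-1}$ by applying the tensor product of a flattening of type $(\alpha_u,\beta_u)$ with an identity matrix. This proves the claim.

Suppose that $1$ is the first vertex, $l$ is the last one, and no other vertex has type $(0,0)$ or $(2,2)$. Then Lemma \ref{le:flat} gives
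\begin{equation}\label{eq:order}
|N(\sigma)|\le h\gamma^{e},\qquad\text{where}\quad e=\sum_{u=2}^{l-1}\bigl(|\alpha_u-1|+|\beta_u-1|\bigr).
\end{equation}
Let $b'$ be the number of breaks with both endpoints in $\{2,\ldots,l-1\}$. We will construct such an order with $e\ge b'$.

Start from the natural order, in which $\alpha_u=1$ for $2\le u\le l-1$. Call a break $\{u,u+1\}\subseteq\{2,\ldots,l-1\}$ \emph{admissible} if $\beta_u\le1\le\beta_{u+1}$. Take a family of pairwise disjoint admissible breaks, and exchange the two endpoints of each of them in the order. The relative position of any other pair of vertices stays the same. The exchanged vertices are not joined by blue edges, so no $\beta_u$ changes. For each exchanged pair we now have $\alpha_u=2$ and $\alpha_{u+1}=0$, and the other numbers $\alpha$ do not change. By admissibility no vertex of type $(0,0)$ or $(2,2)$ is created. So \eqref{eq:order} holds with
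\[
e=\#\{u;\ 2\le u\le l-1,\ \beta_u\ne1\}+2\cdot\#\{\text{exchanged pairs}\}.
\]

To choose the family, split $\{2,\ldots,l-1\}$ into maximal intervals $J$ in which any two consecutive vertices form a break. Then $b'=\sum_J(|J|-1)$. Let $u_1<\cdots<u_s$ be the vertices of $J$ with $\beta=1$. For each $j\le s/2$ let $u+1$ be the least vertex with $u_{2j-1}<u+1\le u_{2j}$ and $\beta_{u+1}\ge1$. Then either $u=u_{2j-1}$ or $\beta_u=0$, so $\{u,u+1\}$ is admissible. These $\lfloor s/2\rfloor$ breaks lie in the disjoint intervals $[u_{2j-1},u_{2j}]$. If we exchange all of them, the contribution of $J$ to $e$ is
\[
(|J|-s)+2\lfloor s/2\rfloor\ge|J|-1.
\]
Hence $e\ge b'$, and $|N(\sigma)|\le h\gamma^{b'}$.

Only the three red edges $\{l-1,l\}$, $\{l,1\}$ and $\{1,2\}$ are excluded in the definition of $b'$, so $b'\ge b-3$. If $b<l/3$, then some three consecutive red edges are not breaks. The sum \eqref{eq:network} does not change when the vertices are relabelled by a power of $\tau$. So we may assume that these are the three excluded edges, and then $b'=b$.
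\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special}]
Let $\mu_1,\ldots,\mu_{2n^2}$ be the eigenvalues of $\Phi$ and $\Psi$ together, listed with algebraic multiplicities. By \textbf{N} and Lemma \ref{le:basic}(c) we have $\max_j|\mu_j|=1$. Schur's inequality, Lemma \ref{le:basic}(b) and \eqref{eq:HS} give $\sum_j|\mu_j|^2\le2h$. So Lemma \ref{le:turan} applies to the numbers $z_j=\mu_j^{18}$. It yields an integer $l$ with $18\le l\le162h$ and
\begin{equation}\label{eq:large}
|\tr\Phi^l+\tr\Psi^l|\ge\tfrac12.
\end{equation}
Put $q=2l\gamma\le324h^2/\sqrt n$. Since $n>(50h)^5$, we have
\[
hq^2\le\frac{324^2h^5}{n}<\frac{324^2}{50^5}<\frac1{2500},
\]
and in particular $q<1/50$. If $b\ge l/3$, then $b\ge6$ and $(2l)^3/b\le216b^2$. Lemmas \ref{le:count} and \ref{le:breaks} now give
\begin{align*}
\sum_{\sigma\ne\tau,\tau^{-1}}|N(\sigma)|
&\le\sum_{2\le b<l/3}\frac{hq^b}b+\sum_{b\ge l/3}\frac{h(2l)^3q^{b-3}}b\\
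&\le hq^2\Bigl(\sum_{b\ge2}\frac{50^{2-b}}b+216\sum_{b\ge6}b^2\,50^{5-b}\Bigr).
\end{align*}
Each of the last two sums is smaller than $1$, so the right hand side is less than $217/2500<\frac12$. Comparing with \eqref{eq:large}, we see that the equality in Lemma \ref{le:polar} fails. Hence $\tr A^l$ does not vanish on the span of $A_1,\ldots,A_d$.
\end{proof}

\section{Structure of general spaces}\label{sec5}

We now remove the assumption \textbf{N}. Let $V$ be a subspace of $M_n(\C)$ with $\delta=\delta(V)\ge1$, and fix a basis $\bB=(B_1,\ldots,B_d)$ of $V$. For $x\in\C^d$ and invertible $g$ write $B(x)=\sum_ix_iB_i$ and $G_g=G_{g\bB g^{-1}}$, so that
\[
x^*G_gx=\|gB(x)g^{-1}\|_2^2.
\]
The definition of $\delta(V)$ enters the proof only through the following lemma.

\begin{lemma}\label{le:heavy}
There is $\kappa>0$ such that for every invertible $g$ at least $\delta$ eigenvalues of $G_g$, counted with multiplicities, are not smaller than $\kappa$.
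\end{lemma}

\begin{proof}
Otherwise there are invertible matrices $g_m$ and subspaces $W_m\subseteq\C^d$ of dimension $d-\delta+1$ such that
\[
\|g_mB(x)g_m^{-1}\|_2\le\|x\|/m\qquad\text{for all }x\in W_m.
\]
Passing to a subsequence, we may assume that $W_m$ converges to a subspace $W$ in the Grassmannian. Let $j\ge1$ and $x_1,\ldots,x_j\in W$, and write these vectors as limits of vectors from $W_m$. Since the trace is invariant under conjugation, the above estimate gives $\tr(B(x_1)\cdots B(x_j))=0$. So all members of the algebra (without identity) generated by $B(W)$ have trace zero. Applying this to their powers we see that they are nilpotent, and by Engel's theorem the algebra is strictly triangularizable. But $B(W)$ has codimension $\delta-1$ in $V$, a contradiction.
\end{proof}

Condition \textbf{N} combines two requirements. For a given spanning set, Lemma \ref{le:gauge} provides a conjugation after which the norm of $\Phi$ is close to its spectral radius. For a given conjugation, a change of the spanning set makes the Gram matrix small. Each of the two steps may spoil the other, so we look for a fixed point.

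\begin{prop}\label{prop:normal}
There is a tuple $\bA$ which satisfies \textbf{N} with $h=n^2/\delta$, and which is a limit of tuples whose members lie in a common conjugate of $V$.
\end{prop}

\begin{proof}
Fix $t>0$ and let $\mathcal K$ be the compact convex set of Hermitian $d\times d$ matrices $C$ with $0\le C\le tI$. For $C\in\mathcal K$ define the tuple
\[
\bB^C=\bigl(B(C^{1/2}e_1),\ldots,B(C^{1/2}e_d)\bigr),
\]
where $e_1,\ldots,e_d$ is the standard basis of $\C^d$. The spectral radius is uniformly continuous on compact sets, so we can choose $\varepsilon>0$ with
\[
\rho(\Phi_{\bB^C}+\varepsilon\Omega)\le\rho(\Phi_{\bB^C})+t^{-1}\qquad\text{for all }C\in\mathcal K.
\]
Let $g(C)$ be the matrix assigned to $\bB^C$ by Lemma \ref{le:gauge}. The map
\[
C\mapsto\bigl(t^{-1}I+G_{g(C)}\bigr)^{-1}
\]
is continuous and sends $\mathcal K$ into itself. By Brouwer's theorem it has a fixed point $C$. Put $g=g(C)$ and $\bA_t=g\bB^Cg^{-1}$.

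The operators $\Phi_{\bA_t}$ and $\Phi_{\bB^C}$ are similar, so
\[
\|\Phi_{\bA_t}\|\le\rho(\Phi_{\bA_t})+t^{-1}.
\]
Since $C=(t^{-1}I+G_g)^{-1}$ commutes with $G_g$, we have
\[
G_{\bA_t}=C^{1/2}G_gC^{1/2}=G_g(t^{-1}I+G_g)^{-1}.
\]
Thus $\|G_{\bA_t}\|\le1$, and Lemma \ref{le:heavy} gives $\tr G_{\bA_t}\ge\delta\kappa/(t^{-1}+\kappa)$.

In particular, the tuples $\bA_t$ are bounded. Along some sequence $t\to\infty$ they converge to a tuple $\bA'$ with
\[
\|\Phi_{\bA'}\|=\rho(\Phi_{\bA'}),\qquad\|G_{\bA'}\|\le1,\qquad\tr G_{\bA'}\ge\delta.
\]
By Lemma \ref{le:basic}(a) the number $\lambda=\|\Phi_{\bA'}\|$ is at least $\delta/n$. The tuple $\bA=\lambda^{-1/2}\bA'$ satisfies $\|\Phi_\bA\|=\rho(\Phi_\bA)=1$ and $\|G_\bA\|\le n/\delta=h/n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Put $h=n^2/\delta(V)$, so that $1\le h<n^{1/5}/50$, and let $\bA$ be given by Proposition \ref{prop:normal}. By Proposition \ref{prop:special} there are $l\le162h$ and a linear combination $A$ of the members of $\bA$ with $\tr A^l\ne0$. The matrix $A$ is a limit of matrices similar to members of $V$. So the $l$-th power of some member of $V$ has nonzero trace.
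\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{le:reduction} there is a nilpotent subspace $W\subseteq V$ of codimension at most $r(V)n$. All powers of members of $W$ have trace zero, so $\delta(W)\le50n^{9/5}$ by Theorem \ref{thm:trace}. Hence $\delta(V)\le r(V)n+50n^{9/5}$.
\end{proof}

We end with some consequences. In the first one, part (a) is a stability version of the theorems of Gerstenhaber and of Omladi\v{c} and \v{S}ivic for $k=o(n)$. Part (b) solves their extremal problem asymptotically inside an arbitrary ambient space. Part (c) determines asymptotically the dimension of the Fano varieties considered in \cite{OSi}, when $k=o(n)$ and $d/n^2$ tends to a limit in $(0,\frac12)$.

\begin{cor}\label{cor:consequences}
Let $k\ge1$ and $c=kn+50n^{9/5}$, and let $X$ be the variety of $n\times n$ complex matrices with at most $k$ distinct eigenvalues.
\begin{enumerate}[(a)]
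\item If $V\subseteq X$ is a linear space of dimension at least $\binom n2-s$, then some conjugate $U$ of $\NT$ satisfies $\dim(V+U)/(V\cap U)\le s+2c$.
\item For any linear subspace $S$ of $M_n(\C)$, the maximal dimension of a linear space contained in $S\cap X$ exceeds $\max_g\dim(S\cap g\NT g^{-1})$ by at most $c$.
\item For $d\le\binom n2$, the variety $F_d(X)$ of $d$-dimensional linear spaces contained in $X$ satisfies
\[
0\le\dim F_d(X)-d\left(\binom n2-d\right)\le(c+1)n^2.
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (a) choose $U$ with $\dim V/(V\cap U)\le c$. Then $\dim U/(V\cap U)\le s+c$. Part (b) is immediate from Theorem \ref{thm:main}. The lower bound in (c) comes from the subspaces of $\NT$. For the upper bound put $j=\min(d,\lfloor c\rfloor)$. Each point of $F_d(X)$ is obtained by choosing a conjugate of $\NT$, a $(d-j)$-dimensional subspace of it, and a $d$-dimensional space containing this subspace. Therefore
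\[
\dim F_d(X)\le\binom n2+(d-j)\left(\binom n2-d+j\right)+j(n^2-d),
\]
which is at most $d\left(\binom n2-d\right)+\binom n2+jn^2$.
\end{proof}

A space has \emph{property L} of Motzkin and Taussky \cite{MT} if its eigenvalues can be listed as $n$ linear forms on it. Triangularizable spaces have this property, and Example \ref{ex:nil} shows that the converse fails. Part (a) below says that the converse holds up to a small codimension. Part (b) extends the structure theorem of \cite{DKK} to nilpotent subspaces of any dimension.

\begin{cor}\label{cor:lie}
\begin{enumerate}[(a)]
\item If $V\subseteq M_n(\C)$ has property L, then $\delta(V)\le n+50n^{9/5}$.
\item There is an absolute constant $K$ with the following property. If $V$ is a linear space of nilpotent elements in a complex simple Lie algebra $\mathfrak g$, then the nilradical $\mathfrak n$ of some Borel subalgebra satisfies
\[
\dim V/(V\cap\mathfrak n)\le K(\dim\mathfrak g)^{9/10}.
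\]
\end{enumerate}
\end{cor}

\begin{proof}
In (a) the common kernel of the $n$ linear forms is a nilpotent space. In (b) we can embed $\mathfrak g$ in $M_n(\C)$ with $n=O(\sqrt{\dim\mathfrak g})$, using the natural representations of the classical algebras and any faithful representations of the five exceptional ones. An element of $\mathfrak g$ is nilpotent exactly when it is a nilpotent matrix. By Theorem \ref{thm:main}, a subspace of $V$ of codimension at most $50n^{9/5}$ lies in $\mathfrak g\cap g\NT g^{-1}$ for some $g$. This intersection is a solvable subalgebra consisting of nilpotent elements, so it is contained in the nilradical of a Borel subalgebra.
\end{proof}

\textbf{Remark.} For fixed $n$, Theorems \ref{thm:main} and \ref{thm:trace} are first order statements, so they hold over every algebraically closed field of characteristic zero. The proof of Theorem \ref{thm:minpol} is valid over any infinite field.

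\textbf{Remark.} The largest value of $\delta(V)$ over nilpotent subspaces of $M_n(\C)$ lies between $\lfloor n/3\rfloor$ and $50n^{9/5}$, and we have not been able to close this gap. Theorem \ref{thm:minpol} gives a linear bound when the index of nilpotency is bounded. It would be interesting to know whether a linear bound holds for all nilpotent spaces.

\end{document}
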